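\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\BK}[1]{\left\langle #1\right\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathrm i}

\begin{document}

\begin{center}
{\Large\bf A direct proof of the topological expansion\\[3pt] of the chain of matrices}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

We give a short proof of the theorem of Eynard and Prats Ferrer that topological recursion computes the correlators and the free energy of the formal chain of matrices, with an external field and arbitrary filling fractions. The loop equations are written as one fixed point equation for a vector. A contour integral solves it, and the same integral gives the expectation of the action, hence the free energy. We do not use the $x$--$y$ symmetry of the $F_g$, and we assume nothing about the analytic continuation of the correlators.

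\section{Introduction}

The Feynman graphs of a matrix integral are maps, and the power of the matrix size $N$ records their genus \cite{tH,BIPZ}. When $n$ matrices are coupled along a line, the maps carry $n$ colors. This model is the chain of matrices. Its last matrix may also be coupled to a fixed matrix, the external field.

The expansion in the genus was found for one matrix in \cite{E04,CE} and for two matrices in \cite{CEO}. Eynard and Orantin \cite{EO} turned the answer into a recursion attached to any algebraic curve. Starting from the loop equations of \cite{E03}, Eynard and Prats Ferrer \cite{EPF} showed that this recursion solves the whole chain; see also the review \cite{Or}.

Their proof has four steps. A master loop equation is assembled from polynomial parts of tridiagonal determinants. Its solution is shown to be unique, under the hypothesis that the correlators have poles only at branch points. The recursion is then extracted from a product formula, whose proof is referred to \cite{CEO}. Finally, the free energy is identified by induction on $n$, using the invariance of the $F_g$ under $x\leftrightarrow y$. This last input is the deepest. It was derived from the mixed correlators of the two-matrix model \cite{EOsym}, and it later turned out to need correction terms \cite{EO13}. Its present form \cite{Hock} rests on the $x$--$y$ swap formula \cite{ABDKS}.

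Our proof is simpler in three ways.
\begin{enumerate}
\item The determinants are replaced by a rule for reducing monomials, which works like carrying in addition.
\item Uniqueness and convergence follow together from the contraction principle on the physical sheet. The correlators of the matrix model never have to be continued to other sheets.
\item The formula that solves the loop equation also gives the expectation of the action. This determines the free energy, with no induction on $n$ and no exchange of $x$ and $y$.
\end{enumerate}

Several ideas are borrowed. The product over the sheets is that of \cite{CEO,EPF}. We build it from the recursion instead of from the matrix model, so that its regularity follows from the local loop equations \cite{BEO}, as in \cite{BE}. The field notation is in the spirit of \cite{KO}. Perturbative uniqueness for Schwinger--Dyson equations appears in \cite{GM}, and homogeneity was used to find free energies in \cite{CE,CEO}. Our last step, which combines an Euler equation with a Gaussian limit, is close to the proof of the conifold gap in \cite{FCCZ}; see also \cite{IILZ}.

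\bigskip
\noindent{\bf Outline of the article:}
\begin{itemize}
\item Section \ref{S2} defines the model, lists the general facts that we quote about the recursion, and states the theorem.
\item Section \ref{S3} derives the loop equation and shows that it has only one solution.
\item Section \ref{S4} describes the spectral curve.
\item Section \ref{S5} solves the loop equation.
\item Section \ref{S6} computes the free energy, and section \ref{S7} concludes.
\end{itemize}

\section{Notations and definitions}\label{S2}

\subsection{The chain}

Let $V_1,\dots,V_n$ be polynomials with $V_k(0)=0$ and $\deg V_k=d_k+1$. Let $c_1,\dots,c_n\neq0$, and put $c_0=0$. Define
\begin{equation}
\cS=\sum_{k=1}^n\big(V_k(x_k)-c_kx_kx_{k+1}\big),\qquad
R_k=\frac{\partial\cS}{\partial x_k}=V_k'(x_k)-c_{k-1}x_{k-1}-c_kx_{k+1}.
\end{equation}
For a polynomial $f(x_1,\dots,x_{n+1})$, we write $f(M)$ for the substitution $x_k\to M_k$, with the matrices in increasing order of $k$. The partition function is the integral over $N\times N$ hermitian matrices
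\begin{equation}
Z=\int dM_1\cdots dM_n\;e^{-\tr\cS(M)/\hbar},\qquad \hbar=T/N,\qquad M_{n+1}=\Lambda .
\end{equation}
The fixed diagonal matrix $\Lambda$ has distinct eigenvalues $\lambda_1,\dots,\lambda_\s$, with multiplicities $\ell_1,\dots,\ell_\s$. Its minimal polynomial is $S(t)=\prod_a(t-\lambda_a)$.

We may assume that $d_k\ge2$ for $k\ge2$, since Gaussian matrices can be integrated out.\footnote{This leaves a shorter chain. If a cancellation makes some $V_k$ linear, integrating $M_k$ makes one neighbor an affine function of the other, and again leaves a shorter chain. (If this freezes $M_1$, there is no spectral curve. That degenerate case is also outside the setting of \cite{EPF}.) These operations preserve the correlators of $M_1$ and change only the normalization of $Z$. They add at most a polynomial in $x$ to the function $y$ below, which does not affect the recursion or the $F_g$.}

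Put $x=x_1$ and $y=c_1x_2$. The equations $R_2=\dots=R_n=0$ can be solved from either end of the chain. They express every $x_k$ as a polynomial $x_k(x,y)$, and $(x,y)\mapsto(x_n,x_{n+1})$ is a polynomial automorphism of $\C^2$. Let
\begin{equation}
H(x,y)=\text{const}\cdot S(x_{n+1}(x,y)),
\end{equation}
normalized to be monic in $y$. Its degree in $y$ is $r=\s\,d_2\cdots d_n$. The curve $H=0$ is smooth. It is the disjoint union of the curves $C_a=\{x_{n+1}=\lambda_a\}$, each an affine line with coordinate $z=x_n$. On $C_a$, the function $x_k$ is a polynomial in $z$ of degree
\begin{equation}
s_k=d_{k+1}\cdots d_n\quad(k\le n),\qquad s_{n+1}=0 .
\end{equation}
The \emph{weight} of a monomial $\prod x_k^{a_k}$ is $\sum a_ks_k$.

\subsection{The formal integral and its correlation functions}

Choose distinct simple roots $\xi_1,\dots,\xi_D$ of $H(x,V_1'(x))$. We call the points $(\xi_i,V_1'(\xi_i))$ the \emph{saddles}. Let $\bar M_k$ be the diagonal matrix in which the value of $x_k$ at the $i$-th saddle appears $N_i\geq1$ times, the $N_i$ being such that $\bar M_{n+1}=\Lambda$. The filling fractions are $\epsilon_i=\hbar N_i$. Roots with zero filling fraction are simply left out of the list.

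The formal integral is the Laplace expansion around the critical point $\bar M$, transversally to its orbit under $\prod U(\ell_a)$.\footnote{On the block $(i,j)$ the Hessian is tridiagonal, so its corank is at most one. Its determinant is proportional to the divided difference of $x_{n+1}(x,V_1'(x))$ at $\xi_i,\xi_j$. As the roots are simple, the only zero modes are those of the orbit. See \cite{DGKV} for the ribbon graphs of such expansions.} It obeys integration by parts. At each order in $\hbar$, expectations are polynomials in the $N_i$, so $\hbar$ and $\epsilon$ can be treated as independent variables. By 't~Hooft's counting, a cumulant of $m$ observables of the form $\hbar\tr(\cdots)$ is a sum over $g\ge0$ of $\hbar^{2g-2+2m}$ times a power series in $\epsilon$ without constant term. With $w(x)=(x-M_1)^{-1}$, define
\begin{equation}
\begin{split}
\BK{\hbar\tr w(\zeta_1),\dots,\hbar\tr w(\zeta_m)}_c&=\sum_g\hbar^{2g-2+2m}\,W_{g,m}(\zeta_1,\dots,\zeta_m),\\
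\overline W_{g,m}&=W_{g,m}+\frac{\delta_{g,0}\,\delta_{m,2}}{(\zeta_1-\zeta_2)^2}.
\end{split}
\end{equation}
At each order in $\epsilon$, the $W_{g,m}$ are rational functions with poles only at the $\xi_i$. Let $\cA_i$ be a small positive circle around $\xi_i$. It encloses exactly $N_i$ eigenvalues, so
\begin{equation}\label{periods}
\frac1{2\pi\ii}\oint_{\cA_i}W_{g,m}(x,\dots)\,dx=\delta_{g,0}\,\delta_{m,1}\,\epsilon_i .
\end{equation}

After removing a factor that depends only on $\hbar$, $D$ and the $\ell_a$, we have
\begin{equation}\label{lnZ}
\ln Z=\sum_g\hbar^{2g-2}\cF_g,\qquad \cF_g=\sum_i\Gamma_g(\epsilon_i)+\cF_g^{\rm pert}(\epsilon).
\end{equation}
The power series $\cF^{\rm pert}_g$ is the sum over connected graphs of genus $g$. For $g=0$ it also includes the critical value and the Gaussian determinant. The other terms come from the volumes of the groups $U(N_i)$:
\begin{equation}
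\Gamma_0(t)=\tfrac12t^2\ln t-\tfrac34t^2,\qquad\Gamma_1(t)=-\tfrac1{12}\ln t,\qquad
\Gamma_g(t)=\frac{\mathrm B_{2g}\,t^{2-2g}}{2g(2g-2)}\quad(g\ge2),
\end{equation}
where $\mathrm B_{2g}$ is a Bernoulli number.

Fix $\delta>0$ such that the discs $|x-\xi_i|\le3\delta$ are disjoint and contain no other root of $H(x,V_1'(x))$. Let $\Omega_\varrho$ be the exterior in $\mathbb P^1$ of the closed discs of radius $\varrho$ around the $\xi_i$, and put $\Omega=\Omega_\delta$. We give $\cA_i$ the radius $2\delta$.

\subsection{Topological recursion}\label{TR}

We shall see that $Y(x)=V_1'(x)-W_{0,1}(x)$ is algebraic. The \emph{spectral curve} is its compact Riemann surface $\cL$, with the functions $x$ and $y=Y$. The original branch over $\Omega$ is the \emph{physical sheet}. The zeros $\alpha$ of $dx$ are the \emph{branch points}, and the curve is \emph{regular} if they are simple. Near each of them, $p\mapsto\bar p$ denotes the local involution preserving $x$.

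Let $\omega_{0,1}=-y\,dx$. Let $\omega_{0,2}=B$ be the Bergman kernel with vanishing periods on the $\cA_i$, drawn on the physical sheet. For a set $K$ of $m$ points, the recursion is
\begin{equation}\label{rec}
\omega_{g,m+1}(q,K)=\sum_\alpha\Res_{p\to\alpha}
\frac{\frac12\int_{\bar p}^pB(q,\cdot)}{\omega_{0,1}(p)-\omega_{0,1}(\bar p)}
\Big(\omega_{g-1,m+2}(p,\bar p,K)+{\sum_{h,\,I\subset K}}^{\!\!\prime}\,\omega_{h,|I|+1}(p,I)\,\omega_{g-h,m-|I|+1}(\bar p,K\setminus I)\Big),
\end{equation}
where the prime excludes $\omega_{0,1}$. For $g\ge2$ one sets
\[
F_g=\frac1{2-2g}\sum_\alpha\Res_{p\to\alpha}\;\omega_{g,1}(p)\int^p\omega_{0,1}.
\]
The definitions of $F_0$ and $F_1$ are in \cite[\S4.2]{EO}. We choose the signs suited to $\ln Z$, which are those of (T4) below.

At a pole $P$ of $x$ of order $d$, let $\Phi_P$ be the polynomial in $x^{1/d}$, without constant term, such that $\omega_{0,1}-d\Phi_P$ has at most a simple pole. Write $\partial_i=\partial/\partial\epsilon_i$. We quote the following standard facts, none of which involves a matrix model. For the first four see \cite[\S\S4--5]{EO}, and also \cite{BEO} for (T2).

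\begin{itemize}
\item[(T1)] For $2g-2+m>0$, the form $\omega_{g,m}$ is symmetric, has poles only at branch points, and has zero $\cA$-periods.
\item[(T2)] (Local loop equations.) Let $K$ stay away from $\alpha$. Then $(\omega_{g,m+1}(p,K)+\omega_{g,m+1}(\bar p,K))/dx(p)$ is holomorphic at $p=\alpha$. So is the bracket in \eqref{rec}, with the prime removed, divided by $dx(p)^2$.
\item[(T3)] (Homogeneity.) Multiplying $y$ by $\tau$ multiplies $\omega_{g,m}$ by $\tau^{2-2g-m}$ and $F_g$ by $\tau^{2-2g}$, except that $F_1$ is shifted by a constant times $\ln\tau$.
\item[(T4)] (Variations.) If the $\cA$-periods and residues of $\omega_{0,1}$ are fixed, then $\delta F_g=-\sum_P\Res_P\delta\Phi_P\,\omega_{g,1}$. If the $\Phi_P$ are fixed and the periods and residues vary linearly with $\epsilon$, then
\[
\partial_i\partial_j\partial_kF_g=\sum_{\alpha,\alpha',\alpha''}\Res_{p\to\alpha}\Res_{p'\to\alpha'}\Res_{p''\to\alpha''}\phi_i(p)\,\phi_j(p')\,\phi_k(p'')\;\omega_{g,3}(p,p',p''),
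\]
where $\phi_i$ is a local primitive of $\partial_i\omega_{0,1}$, the derivative being taken at fixed $x$.
\item[(T5)] The Gaussian curve $y^2=x^2/4-t$ has $F_g=\Gamma_g(t)$ \cite{IKT}.
\end{itemize}

\subsection{The result}

\begin{theorem}
There is $\epsilon_*>0$ such that, for $|\epsilon_i|<\epsilon_*$, all the series $W_{g,m}$ (on $\Omega^m$) and $\cF_g^{\rm pert}$ converge, and $Y$ is algebraic. If $0<|\epsilon_i|<\epsilon_*$ and the spectral curve is regular, then:
\begin{itemize}
\item[(a)] $\omega_{g,m}=\overline W_{g,m}\,d\zeta_1\cdots d\zeta_m$ on the physical sheet, for all $(g,m)\ne(0,1)$.
\item[(b)] $\cF_g=F_g$ for $g\ge2$. For $g=0,1$ the same holds up to the normalization of $Z$: the difference is a polynomial in $\epsilon$ of degree at most $2-2g$, independent of $V_1$.
\end{itemize}
\end{theorem}

The normalization is left implicit in \cite{EPF}, where the free energy is specified by its derivatives. It does not affect the counting of maps, since a closed graph of genus $g$ with vertices of valence at least three has more than $2-2g$ faces.

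\section{Master loop equation}\label{S3}

\subsection{Loop equations for $\delta M_k$, $k\ge2$}

Let $\cO$ be any observable depending only on $M_1$. Let $q=q_<q_>$ be a monomial without $x_k$, split into the variables before and after $x_k$. The change of variable $\delta M_k=q_>(M)\,w(x)\,q_<(M)$ does not involve $M_k$, so it has no Jacobian. It gives
\begin{equation}\label{SDk}
\BK{\tr\big(w(x)\,(R_kq)(M)\big)\,\cO}=0\qquad(2\le k\le n).
\end{equation}

Call a monomial $\mu=x_2^{a_2}\cdots x_{n+1}^{a_{n+1}}$ \emph{reduced} if $a_k<d_k$ for $k\le n$ and $a_{n+1}<\s$. For each fixed $a_{n+1}$, the weights of the reduced monomials take each of the values $0,\dots,s_1-1$ exactly once. Their linear span is therefore the space of functions on $H=0$ that are polynomials in $z$ of degree less than $s_1$ on each $C_a$. Since $x$ has degree $s_1$, they form a basis of $\C[x,y]/(H)$ over $\C[x]$.

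\begin{lemma}[Carrying]\label{carry}
For every reduced $\mu$ there is an identity in $\C[x_1,\dots,x_{n+1}]$,
\[
c_1x_2\,\mu=\sum_{\mu'\ \rm reduced}A_{\mu\mu'}(x_1)\,\mu'+\sum_{k=2}^nR_kq_k+S(x_{n+1})\,q,
\]
in which $q_k$ does not contain $x_k$.
\end{lemma}

\begin{proof}
We show by descending induction on $k\ge2$ that $x_k\mu$ has this form whenever $\mu$ is reduced and contains only $x_k,\dots,x_{n+1}$. For $k=n+1$, divide by $S$. For $k\le n$, the monomial $x_k\mu$ is reduced unless it equals $x_k^{d_k}\mu'$, with $\mu'$ in $x_{k+1},\dots,x_{n+1}$. In that case subtract a multiple of $R_k\mu'$. What remains is a combination of $x_k^j\mu'$ with $j<d_k$, of $x_{k-1}\mu'$, and of $x_{k+1}\mu'$. The first are reduced. The second is reduced, or is $x_1\mu'$. The induction hypothesis applies to the third.
\end{proof}

The $r\times r$ matrix $A(x)$ represents multiplication by $y$ modulo $H$. Hence $\det(y-A(x))=H(x,y)$.

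\subsection{Loop equation for $\delta M_1$}

Let $\hat u(x)$ be the vector with components $\hat u_\mu=\hbar\tr w(x)\mu(M)$, for $\mu$ reduced. Its component at $\mu=1$ is the resolvent $\hat u_1=\hbar\tr w$. Take $\cO=\prod_{l=1}^m\hat u_1(\zeta_l)$, and let $\cO_l$ be the same product without the $l$-th factor. The change of variable $\delta M_1=\mu(M)w(x)$ gives
\begin{equation}
\BK{\hbar\tr\big(w(x)(V_1'(M_1)-c_1M_2)\mu(M)\big)\cO}
=\BK{\hat u_1(x)\hat u_\mu(x)\cO}+\hbar^2\sum_l\BK{\hbar\tr\big(w(x)w(\zeta_l)^2\mu(M)\big)\cO_l}.
\end{equation}
Write $\equiv$ for equality up to a function of $x$ holomorphic near the discs $|x-\xi_i|\le\delta$. If $a$ is such a function, then $w(x)a(M_1)\equiv a(x)w(x)$. For $\zeta_l\in\Omega$, Lemma \ref{carry} and \eqref{SDk} therefore give
\begin{equation}
\big(V_1'(x)-A(x)\big)\BK{\hat u(x)\cO}\equiv\BK{\hat u_1(x)\hat u(x)\cO}+\hbar^2\sum_l\frac{\BK{\hat u(x)\cO_l}}{(x-\zeta_l)^2}.
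\end{equation}
We pass to cumulants, using the general rule
\begin{equation}\label{leib}
\BK{XX',O_K}_c=\BK{X,X',O_K}_c+\sum_{I\subset K}\BK{X,O_I}_c\BK{X',O_{K\setminus I}}_c .
\end{equation}
With $K=\{\zeta_1,\dots,\zeta_m\}$, put $\BK{\hat u(x),\hat u_1(\zeta_1),\dots,\hat u_1(\zeta_m)}_c=\sum_g\hbar^{2g+2m}u^{g,m}(x;K)$. We obtain the master loop equation
\begin{equation}\label{MLE}
\boxed{\;(V_1'-A)\,u^{g,m}(x;K)\equiv u^{g-1,m+1}(x;x,K)+\sum_{h,\,I\subset K}\overline W_{h,|I|+1}(x,I)\,u^{g-h,m-|I|}(x;K\setminus I).\;}
\end{equation}
It is a closed system, because $W_{g,m+1}=u^{g,m}_1$.

\subsection{Uniqueness and convergence}

\begin{lemma}\label{unique}
For small $\epsilon$, equations \eqref{MLE} and \eqref{periods} have exactly one solution such that each $u^{g,m}$ is holomorphic on $\Omega^{m+1}$ and vanishes at $x=\infty$, and $u^{0,0}$ is small on $\Omega$. This solution is holomorphic in $\epsilon$, its Taylor series is the formal series of the model, and $u^{0,0}=O(|\epsilon|)$.
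\end{lemma}

\begin{proof}
Put $Q=V_1'-A$. Then $\det Q=H(x,V_1'(x))$ has a simple zero at $\xi_i$. The kernel of $Q(\xi_i)$ is spanned by the vector $e_i$ of the values of the reduced monomials at the saddle, whose component at $\mu=1$ is $1$.

Let $[f]_-$ be the sum of the negative parts of the Laurent series of $f$ around the discs. Consider $Qu\equiv v$, with $u$ and $v$ holomorphic on $\Omega$ and zero at $\infty$. One solution is $[Q^{-1}v]_-$. If $Qu\equiv0$, then $u$ extends into the discs with at most simple poles at the $\xi_i$, and with residues in $\ker Q(\xi_i)$. So $u$ is a combination of the $e_i/(x-\xi_i)$. Hence there is exactly one solution with given periods $\pi_i=\frac1{2\pi\ii}\oint_{\cA_i}u_1\,dx$, namely
\[
u=\sum_i\frac{\pi_ie_i}{x-\xi_i}+Gv,\qquad
Gv=[Q^{-1}v]_--\sum_i\frac{e_i}{x-\xi_i}\oint_{\cA_i}(Q^{-1}v)_1\frac{dx}{2\pi\ii}.
\]
On the circle $|x-\xi_i|=\varrho\le2\delta$, the negative part of $Q^{-1}v$ is $Q^{-1}v$ minus a Cauchy integral over the circle of radius $3\delta$. Thus $G$ is bounded for the sup norm on $\Omega_\varrho$, uniformly for $\delta\le\varrho\le2\delta$.

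For $(g,m)=(0,0)$ the equation is $u=\sum_i\epsilon_ie_i/(x-\xi_i)+G(u_1u)$. For small $\epsilon$, its right side is a contraction of a small ball. For any other $(g,m)$ the equation is
\[
u-G\big(W_{0,1}\,u+u_1\,u^{0,0}\big)=Gv,
\]
where $v$ is the negative part of the terms with smaller $2g+m$. This $v$ is holomorphic on $\Omega^{m+1}$, since $[f(x)/(x-\zeta)^2]_-=\partial_\zeta\frac{f(x)-f(\zeta)}{x-\zeta}$. The operator on the left is $1+O(|\epsilon|)$ and does not depend on $(g,m)$, so a Neumann series inverts it.

This proves existence, uniqueness and holomorphy in $\epsilon$. Since $u^{0,0}$ has no constant term, the same equations determine a formal solution degree by degree in $\epsilon$. The formal series of the model is therefore the Taylor series.
\end{proof}

For $f=\sum a_\mu(x)\mu$ modulo $H$, we shall write $u_f=\sum a_\mu(x)u_\mu$.

\section{Geometry of the spectral curve}\label{S4}

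\subsection{The curve $H=0$ near infinity}

Let $y_1(x),\dots,y_r(x)$ be the roots of $H(x,\cdot)$. For nonempty $I\subset\{1,\dots,r\}$, define the divided difference
\[
f[I]=\oint\frac{dy}{2\pi\ii}\,\frac{f(x,y)}{\prod_{j\in I}(y-y_j)} .
\]
Here and below, integrals in $y$ surround all the poles. Put $\rho=|x|^{1/s_1}$ and $\kappa_k=\rho^{\,s_{k-1}+s_k}$. For large $x$ we have $\kappa_2\ge\dots\ge\kappa_{n+1}=\rho$.

\begin{lemma}\label{est}
As $x\to\infty$:
\begin{itemize}
\item[(i)] $|x|\,|y_j-y_{j'}|\to\infty$ for $j\ne j'$.
\item[(ii)] If $f$ is a monomial of weight $\nu$ in $x_1,\dots,x_k$, with $2\le k\le n+1$, then $f[I]=O\big(\rho^\nu(|x|/\kappa_k)^{|I|-1}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
At $(x,y_j)$ we have $x_l=O(\rho^{s_l})$. Keep $x$ fixed and move $y$ by at most $\kappa/|x|$, where $\kappa\le\kappa_k$. We claim that $x_l$ moves by
\begin{equation}\label{move}
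\Delta x_l=O(\kappa\,\rho^{-s_{l-1}})\qquad(2\le l\le k),
\end{equation}
and so remains $O(\rho^{s_l})$. This is clear for $l=2$. The induction step follows from $c_l\,\Delta x_{l+1}=\Delta V_l'(x_l)-c_{l-1}\Delta x_{l-1}$ and $V_l''=O(\rho^{s_{l-1}-s_l})$.

Suppose that $|x|\,|y_j-y_{j'}|$ is bounded along a sequence. By \eqref{move} with $\kappa$ bounded, $\Delta x_{n+1}\to0$ and $\Delta z\to0$. The two points are then on the same $C_a$. But the values of $z$ over $x$ on $C_a$ are asymptotic to the distinct $s_1$-th roots of $\text{const}\cdot x$. This contradiction proves (i).

For (ii), integrate over the boundary of the union of the discs $|y-y_j|\le\kappa_k/|x|$, $j\in I$. On this contour $f=O(\rho^\nu)$. Its length is $O(\kappa_k/|x|)$, and each factor of the denominator is at least $\kappa_k/|x|$ in modulus.
\end{proof}

\subsection{The algebraic equation}

The pairing $(f,h)\mapsto\oint fh\,dy/H$ on $\C[x,y]/(H)$ is perfect over $\C[x]$. Indeed, in the basis $y^j$ it is anti-triangular, with nonzero constants on the antidiagonal. So for finite $x\in\Omega$ there is a unique polynomial $U(x,y)$ in $y$, monic of degree $r$, such that
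\begin{equation}\label{U}
u^{0,0}_f(x)=-\oint\frac{dy}{2\pi\ii}\,f\,\frac UH\qquad\text{for all }f.
\end{equation}
Put $E=(y-Y(x))\,U$. Taking $f=1$ shows that $E-(y-V_1')H$ has degree less than $r$ in $y$. Its pairings with the reduced monomials are, up to a constant, the components of $(Y-A)u^{0,0}$. By \eqref{MLE} these extend holomorphically to the discs. The coefficients of $E$ are thus entire functions of $x$ with polynomial growth. Hence $E$ is a polynomial, and
\begin{equation}
E(x,Y(x))=0 .
\end{equation}

\subsection{Sheets, poles and cycles}\label{shape}

For large $x$, write $U/H=1-\sum_jb_j/(y-y_j)$. Then $u^{0,0}_f=\sum_jb_jf(x,y_j)$. Take for $f$ the Lagrange polynomial in $z$ that equals $1$ at $(x,y_j)$ and $0$ at the other points over $x$, extended by zero to the other $C_a$. It is a combination of reduced monomials with bounded coefficients, so $b_j=O(|\epsilon|/|x|)$. By Lemma \ref{est}(i) and Rouch\'e's theorem, there is $R$ such that for $|x|\ge R$ and small $\epsilon$,
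\begin{equation}\label{close}
U(x,\cdot)\text{ has exactly one root in each disc }|y-y_j|<1/|x| .
\end{equation}
So over $|x|\ge R$, the curves $U=0$ and $H=0$ are isomorphic coverings.

Over $|x|\le R$, we have $E\to(y-V_1')H$ as $\epsilon\to0$. Outside the discs, $E=0$ consists of the graph of $Y$ and of the curve $U=0$, which is a small perturbation of the smooth curve $H=0$. Over the $i$-th disc, the only singular point of the limit curve is an ordinary node at the saddle. Under perturbation, a node either persists or opens into an annulus. Here it opens, because $\oint_{\cA_i}y\,dx=-2\pi\ii\,\epsilon_i\neq0$.

The normalization of $E=0$ therefore consists of the physical sphere and of $\s$ spheres close to the $C_a$, with one neck for each saddle. Each $C_a$ contains a saddle, so this surface is connected. It is thus $\cL$, and $E=0$ is the spectral curve of \cite{EPF}. Cutting along the $\cA_i$ leaves planar pieces. Hence these cycles span a Lagrangian subspace of $H_1(\cL)$, and they determine $B$. Since $\cL$ is immersed in the plane, $dy\ne0$ at the branch points.

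The function $x$ has a simple pole $\infty$ on the physical sheet, and a pole $\hat\lambda_a$ of order $s_1$ for each $a$. The residue of $\omega_{0,1}$ at $\hat\lambda_a$ is the sum of the $\epsilon_i$ over the saddles on $C_a$.

\section{Solution of the loop equation}\label{S5}

We build a solution of \eqref{MLE} from the $\omega_{g,m}$. By Lemma \ref{unique}, it must be the solution given by the matrix model.

\subsection{The formula}

Introduce commuting symbols $J(p)$, $p\in\cL$, with cumulants
\begin{equation}
\BK{J(q_1),\dots,J(q_m)}_c=\sum_g\hbar^{2g-2+2m}\,\frac{\omega_{g,m}(q_1,\dots,q_m)}{dx(q_1)\cdots dx(q_m)} .
\end{equation}
Moments at distinct points are defined by the usual sum over set partitions. All statements are meant order by order in $\hbar$.

For $x\in\Omega$, let $p_0$ be the point over $x$ on the physical sheet, and let $p_1,\dots,p_r$ be the others. Define
\begin{equation}\label{X}
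\boxed{\;X_f(x)=-\oint\frac{dy}{2\pi\ii}\;\frac{f(x,y)}{H(x,y)}\;\prod_{j=1}^r\big(y+J(p_j)\big).\;}
\end{equation}
This is $\C[x]$-linear in $f$ and depends only on $f$ modulo $H$. Let $X$ be the vector $(X_\mu)$. With $q_l$ the physical point over $\zeta_l$, put
\begin{equation}\label{ut}
\BK{X(x),J(q_1),\dots,J(q_m)}_c=\sum_g\hbar^{2g+2m}\,\tilde u^{g,m}(x;K).
\end{equation}
By \eqref{U}, $\tilde u^{0,0}=u^{0,0}$. We now check the other conditions of Lemma \ref{unique}.

\subsection{Verification}\label{verif}

\paragraph{Regularity.} By \eqref{leib}, property (T2) says that $J(p)+J(\bar p)$ and $J(p)J(\bar p)$ are holomorphic functions of $x(p)$ at a branch point, inside any moment. So is $(y+J(p))(y+J(\bar p))$. If several branch points lie over the same $x$, we apply this to each pair, keeping the variables of the other pairs independent.

Over $\Omega$, no branch point is on the physical sheet, so branch points create no pole in \eqref{X}. In the expansion of \eqref{ut} over partitions, every block contains some $p_j$ with $j\ge1$. Thus there is no factor $B(q_l,q_{l'})$. Also $p_j\neq q_l$, even if $x=\zeta_l$. Hence $\tilde u^{g,m}$ is holomorphic on $\Omega^{m+1}$, except perhaps at $x=\infty$.

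\paragraph{Behavior at infinity.} For large $x$, label the $p_j$ according to \eqref{close}, and put $\eta_j=J(p_j)+y_j(x)$. Expanding $\prod_j(1+\eta_j/(y-y_j))$ gives
\begin{equation}\label{expand}
X_f=-\sum_{I\ne\emptyset}f[I]\prod_{j\in I}\eta_j .
\end{equation}
A local coordinate at $\hat\lambda_a$ is $x^{-1/s_1}$, so a holomorphic form divided by $dx$ is $o(1/x)$ there. By (T1), a cumulant of $b\ge1$ of the $\eta_j$ and any number of the $J(q_l)$ is therefore $o(x^{-b})$, with two exceptions:
\begin{equation}\label{exc}
\begin{split}
&x\,\big(y_j-y(p_j)\big)\ \text{ tends to a linear function of }\epsilon,\\
&x^2\,B(p_j,p_{j'})/dx^2\ \text{ tends to a constant independent of }\epsilon .
\end{split}
\end{equation}
The first limit follows from \eqref{close} and the value of the residue at $\hat\lambda_a$. The second comes from the double pole of $B$. Together with Lemma \ref{est}(ii), this bounds the contribution of the term $I$ in \eqref{expand}, for a monomial $f$ of weight $\nu$ in $x_1,\dots,x_k$, by
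\begin{equation}\label{bound}
O\big(|x|^{-1}\rho^{\nu}\,\kappa_k^{\,1-|I|}\big).
\end{equation}
The bound is locally uniform in the $\zeta_l$. A reduced monomial has $\nu<s_1$, so $\tilde u^{g,m}$ extends holomorphically to $x=\infty$ and vanishes there.

\paragraph{The component $\mu=1$.} We have $X_1=-\sum_j\eta_j$. For $(g,m)\ne(0,0)$, the sum $\sum_{j=0}^r\omega_{g,m+1}(p_j,K)$ is a form on the $x$-sphere. By (T1) and (T2) it has no pole, and so it vanishes. The one exception is $B$, for which the sum is $dx\,d\zeta_1/(x-\zeta_1)^2$. Hence
\begin{equation}\label{first}
\frac{\omega_{g,m+1}(p_0,q_1,\dots,q_m)}{dx\,d\zeta_1\cdots d\zeta_m}=\tilde u^{g,m}_1(x;K)+\frac{\delta_{g,0}\,\delta_{m,1}}{(x-\zeta_1)^2}.
\end{equation}
In particular, $\tilde u_1^{g,m}$ has the periods \eqref{periods}.

\paragraph{The equation.} Since $A$ represents multiplication by $y$,
\begin{equation}
\big((A+J(p_0))X\big)_\mu=-\oint\frac{dy}{2\pi\ii}\;\frac{\mu}{H}\;\prod_{j=0}^r\big(y+J(p_j)\big).
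\end{equation}
The product now runs over all the sheets. By the regularity argument above, its cumulants with the $J(q_l)$ extend holomorphically to the discs. Thus
\[
\BK{(A+J(p_0))X,\,J(q_1),\dots,J(q_m)}_c\equiv0 .
\]
Expand this by \eqref{leib}, and use \eqref{first} and $-y(p_0)=W_{0,1}-V_1'$. The result is exactly \eqref{MLE} for $\tilde u$.

\medskip
Lemma \ref{unique} now gives $\tilde u=u$, and \eqref{first} is part (a) of the theorem. \qed

\section{Topological expansion of the free energy}\label{S6}

Let $\Theta=\sum_i\epsilon_i\partial_i$. For quantities of genus $g$, write $\simeq$ for equality up to a polynomial in $\epsilon$ of degree at most $2-2g$. For $g\ge2$ this is equality. Write $\BK{\cdot}^{(g)}$ for the coefficient of $\hbar^{2g}$.

\subsection{The expectation of the action}

Apply $\hbar\partial_\hbar$, at fixed $N_i$, to $\ln Z$. This gives
\begin{equation}\label{eulerM}
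(\Theta+2g-2)\,\cF_g\simeq\BK{\hbar\tr\cS(M)}^{(g)} .
\end{equation}
On the side of the curve, put $\cS_*=\cS-V_1$. On $C_a$ we have $R_2=\dots=R_n=0$ and $dx_{n+1}=0$, so $d\cS_*=-y\,dx$. By \eqref{close}, it follows that
\begin{equation}\label{Phi}
\Phi_\infty=-V_1(x),\qquad \Phi_{\hat\lambda_a}=\text{polar part of }\cS_*(x,y_j(x))\text{ at }\hat\lambda_a .
\end{equation}
These do not depend on $\epsilon$. Now replace $\epsilon$ by $\epsilon/\tau$ and $y$ by $\tau y$. The periods are unchanged, and the $\Phi_P$ are multiplied by $\tau$. Differentiating at $\tau=1$ with (T3) and (T4) gives
\begin{equation}\label{eulerT}
(\Theta+2g-2)\,F_g\simeq\sum_P\Res_P\Phi_P\,\omega_{g,1}.
\end{equation}

\begin{lemma}\label{action}
$\BK{\hbar\tr\cS(M)}^{(g)}\simeq\sum_P\Res_P\Phi_P\,\omega_{g,1}$.
\end{lemma}

\begin{proof}
By part (a), $\BK{\hbar\tr V_1(M_1)}^{(g)}=\Res_\infty\Phi_\infty\,\omega_{g,1}$. It remains to treat $\cS_*$. Dividing each $V_k$ by $V_k'$, we can write
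\[
\cS_*=\sum_{\mu\ \rm reduced}a_\mu(x_1)\,\mu+\sum_{k=2}^n(\beta_kx_k+\beta_k')R_k+S(x_{n+1})\,q ,
\]
with constants $\beta_k,\beta'_k$. Integration by parts gives $\BK{\tr R_k(M)}=0$ and $\BK{\hbar\tr M_kR_k(M)}=(\sum_i\epsilon_i)^2$. So, up to $\simeq$, the quantity $\BK{\hbar\tr\cS_*(M)}^{(g)}$ is the coefficient of $1/x$ at infinity in
\[
u^{g,0}_{\cS_*}(x)=\BK{X_{\cS_*}(x)}^{(g)}.
\]
We read this coefficient from \eqref{expand}. Each monomial of $\cS_*$ is either $x_{k-1}x_k$, or $x_k^j$ with $j\le d_k+1$. In both cases $\rho^\nu\le\kappa_k$, and we apply \eqref{bound}.
\begin{itemize}
\item The terms with $|I|\ge3$ are $o(1/x)$.
\item The terms with $|I|=2$ are $O(1/x)$, and only the two exceptions \eqref{exc} contribute to the coefficient of $1/x$. They give a quadratic polynomial in $\epsilon$ for $g=0$, and a constant for $g=1$.
\item The terms with $|I|=1$ give $\sum_a\Res_{\hat\lambda_a}\cS_*(x,y_j)\BK{\eta_j}^{(g)}dx$.
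\end{itemize}
For $g\ge1$, the form $\BK{\eta_j}^{(g)}dx=\omega_{g,1}$ is holomorphic at $\hat\lambda_a$. By \eqref{Phi}, the last residue is then $\Res\Phi_{\hat\lambda_a}\omega_{g,1}$. For $g=0$ the form is $\omega_{0,1}-d\cS_*(x,y_j)$, which has a simple pole with residue linear in $\epsilon$. So the same equality holds up to an affine function of $\epsilon$.
\end{proof}

The right side of \eqref{eulerM} has just been expressed through $u^{g,0}$, so $\cF_g^{\rm pert}$ converges. Moreover, the difference $\Delta_g=F_g-\cF_g$ satisfies
\begin{equation}\label{Delta}
(\Theta+2g-2)\,\Delta_g\simeq0 .
\end{equation}

\subsection{The integration constant}

Let $\partial^3$ be any third derivative in $\epsilon$. By \eqref{Delta}, $\partial^3\Delta_g$ is homogeneous of degree $-2g-1$. In view of \eqref{lnZ}, it vanishes provided that
\begin{equation}\label{limit}
\lim_{\tau\to0}\tau^{2g+1}(\partial^3F_g)(\tau\epsilon)=\partial^3\sum_i\Gamma_g(\epsilon_i).
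\end{equation}
This says that each neck becomes a Gaussian curve.

It suffices to treat generic potentials. Indeed, our constants are locally uniform in the potentials. The function $\partial^3\Delta_g$ is holomorphic in them and in $\epsilon$ on the regular locus, which is connected because it is the complement of an analytic subset. We may thus assume that the zeros of $dx$ on the $C_a$ are simple and are not saddles.\footnote{For $n=1$ there are no such zeros. For $n\ge2$ we have $c_1dx=V_2''(x_2)dx_2-c_2dx_3$ on $C_a$, where $dx_2$ and $dx_3$ do not depend on $V_2$ and have no common zero. Adding a generic constant to $V_2''$ therefore makes the zeros simple. Adding a small constant to $V_1'$ then moves the saddles off them.}

Near the $i$-th saddle, Weierstrass preparation puts the curve with filling fractions $\tau\epsilon$ in the form $(y-a(x))^2=b(x)^2((x-x_*)^2-4\gamma^2)$. Here $a$, $b$ and $x_*$ converge as $\tau\to0$, the limit of $b$ does not vanish, and $\gamma\to0$. Parametrize this neck by
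\[
x=x_*+\gamma(v+1/v),\qquad y=a(x)+\gamma\,b(x)(v-1/v),\qquad C|\gamma|<|v|<1/(C|\gamma|),
\]
with $C$ fixed and large $v$ on the physical sheet. The period condition reads $\tau\epsilon_i\sim2b(x_*)\gamma^2$. Hence, on compact subsets of $v\in\C^*$,
\begin{equation}\label{odd}
\tau^{-1}\big(\omega_{0,1}(v)-\omega_{0,1}(1/v)\big)\to-\epsilon_i\,(v-1/v)^2\,dv/v .
\end{equation}
This is the value for the Gaussian curve with $t=\epsilon_i$.

Away from the nodes, $d\phi_i$ converges because the equation of the curve is holomorphic in $\epsilon$. It is classical that $B$ also converges there, since its periods on the vanishing cycles are zero \cite[Ch.~III]{Fay}.\footnote{For any number of nodes, the sections of the relative dualizing sheaf with a double pole at a point $q$ away from the nodes form a vector bundle over the base. The principal part and the $\cA$-periods are linear coordinates on its fibers. This remains true on the nodal fiber, where the periods become the residues at the nodes. So $B(\cdot,q)$ is holomorphic at $\tau=0$.} Now consider a holomorphic form on a neck that has zero period and is bounded, relative to $dv/v$, on both boundary circles. Its Laurent series shows that it is $O(\gamma)$ on compact subsets of $v\in\C^*$. We apply this on the $j$-th neck to $d\phi_i-\delta_{ij}\,dv/v$. We also apply it in each variable to $B$, after subtracting $dv\,dv'/(v-v')^2$ if both points are in the same neck. Thus $d\phi_i$ and $B$ tend to their Gaussian values on each neck, and $B$ tends to zero between a neck and any other part of the curve.

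Run the recursion with $\tau^{-1}\omega_{0,1}$. By (T3), this multiplies $\omega_{g,3}$ by $\tau^{2g+1}$. At the branch points $v=\pm1$, the kernel in \eqref{rec} tends to the Gaussian one, by \eqref{odd}. At all other branch points it is $O(\tau)$. By induction, each form produced by the recursion tends to the Gaussian form when all its arguments are in one neck, and to zero otherwise. Then (T4) and (T5) give \eqref{limit}.

So $\Delta_g$ is a polynomial in $\epsilon$. By \eqref{Delta}, it has no term of degree greater than $2-2g$. Finally, by \eqref{Phi}, (T4) and part (a), a variation of $V_1$ changes both $F_g$ and $\cF_g$ by $\Res_\infty\delta V_1\,\omega_{g,1}$. This proves part (b). \qed

\section{Conclusion}\label{S7}

The matrices $M_2,\dots,M_n$ and the external field enter the loop equation only through the matrix $A$ of multiplication by $y$ on the curve $H=0$. The integral \eqref{X} solves this equation for any test function $f$. The choice $f=1$ gives the correlators, and the choice $f=\cS-V_1$ gives the free energy.

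The same formula also computes the correlators containing one mixed trace $\tr\big(w(x)\mu(M)\big)$, with $\mu$ reduced. We have not considered more general mixed traces, nor the critical and continuous limits discussed in \cite{EPF}.

\end{document}
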